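# Gaps between many primes: $H_m\ll e^{3.7844m}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Goldston and Yıldırım [GY] proved that a positive proportion of primes satisfy $p_{n+m}-p_n\le\lambda\log p_n$ whenever $\lambda>(\sqrt m-\frac12)^2$. This is now known for every $\lambda>0$ ([GPY] for $m=1$, [M2] for all $m$). Moreover
$$H_m=\liminf_{n\to\infty}\,(p_{n+m}-p_n)$$
is finite, by Zhang [Z] for $m=1$ and by Maynard [M1] and Tao for all $m$. The problem of making $p_{n+m}-p_n$ small has thus become that of bounding $H_m$. The successive records for general $m$ are:

| Source | Bound for $H_m$ |
|---|---|
| Maynard [M1] | $O(m^3e^{4m})$ |
| Polymath [P2] | $O(e^{3.822m})$ |
| Baker–Irving [BI] | $O(e^{3.815m})$ |
| Stadlmann [S1] | $O(e^{3.8075m})$ |

**Theorem 1.** *For all $m\ge1$ we have $H_m\ll e^{3.7844m}$.*

For $a\in\mathbb Z$ and $\delta>0$, let $\mathcal M$ be the set of squarefree integers coprime to $a$ whose prime factors are all less than $x^\delta$. Put
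$$\Delta(f;q)=\sum_{n\equiv a\,(q)}f(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}f(n).$$
We say that $f$ has *exponent $\theta_0$ to smooth moduli* if for each $\theta<\theta_0$ there is $\delta>0$ such that, for all $A$ and uniformly in $a$,
$$\sum_{q\in\mathcal M,\ q\le x^\theta}|\Delta(f;q)|\ll_A x(\log x)^{-A}.\tag{1}$$

**Theorem 2.** *The indicator function of the primes in $[x,2x]$ has exponent $0.526$ to smooth moduli.*

The previous exponents were $\frac12+\frac7{300}$ [P1] and $0.525$ [S1].

The main new ingredient is a Type II estimate (Proposition 5) for convolutions with both factors of length at least $x^\gamma$. It needs $100\theta<45+19\gamma$, whereas [S1] needs $24\theta<11+4\gamma$ and $16\theta<8+\gamma$. The gain comes from a two-dimensional version of the $q$-van der Corput method of Heath-Brown and Graham–Ringrose. We also prove a Type III estimate (Proposition 6) with the condition $14\theta+5\beta<8$, where [P1] in effect needs $14\theta+6\beta<8$.

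**Related work.** Small $m$ saw much progress in 2026 [S2, Le, A], and I do not improve those numerical bounds. The manuscript [A], which claims $H_1\le182$, announces new Type II and Type III estimates in companion papers that I could not consult. I know of no bound for large $m$ deduced from them. That announcement prompted §7, whose method and range may coincide with theirs, so I claim no priority for Proposition 6. Nothing from [A] is assumed.

## 2. Conventions and quoted results

Fix $\gamma,\theta$ with
$$\tfrac25\le\gamma<\tfrac5{12},\qquad \theta>\tfrac12,\qquad 100\theta<45+19\gamma,\qquad 28\theta+15\gamma<21.\tag{2}$$
Then $\theta<0.53$. Choose $\varepsilon$ small in terms of $\gamma$ and $\theta$, choose $\eta$ small in terms of $\varepsilon$, and put $\delta=\eta/10$.

Write $\mathcal L=\log x$ and $e_q(t)=e(t/q)$, and write $n\sim N$ for $N<n\le2N$. The notation $X\lessapprox Y$ means $X\ll x^{C\eta}Y$ with $C$ absolute, and $X\approx Y$ means $X\lessapprox Y\lessapprox X$. *Negligible* means $O_A(x\mathcal L^{-A})$ for every $A$.

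All lengths and moduli are at most $x^{O(1)}$. Hence $O(1)^{\omega(q)}\lessapprox1$ and $\sum_{1\le n\le N}(n,q)\lessapprox N$. If $q\in\mathcal M$ and $1\le T\le q$, then $q$ has a divisor in $[Tx^{-\delta},T]$.

A *sequence at scale $N$* is supported on $n\asymp N$ and is $O(\tau(n)^{O(1)}\mathcal L^{O(1)})$. It is *smooth* if it equals $\Psi(n/N)$ with $\Psi^{(j)}\ll_j\mathcal L^{O_j(1)}$.

**Separation of variables.** Let $\phi$ be supported on an interval of at most $X$ integers, with supremum and total variation at most $B$. Then $\phi(n)=\int_0^1\hat\phi(\vartheta)e(n\vartheta)\,d\vartheta$ with $\hat\phi(\vartheta)\ll B\min(X,\|\vartheta\|^{-1})$. Such a weight, even if it depends on an outer summation variable, can therefore be replaced by a fixed linear phase at a cost $O(B\mathcal L)$.

We use Weil's bound, Shiu's bound for powers of $\tau$ in progressions [Sh], and the Bombieri–Vinogradov theorem for primes and for convolutions with a Siegel–Walfisz factor [P1, Theorem 2.9]. We also quote the following.

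**(I)** [BI, Lemma 3]. Let $\psi$ be smooth at scale $N$, where $x^{1/2-\sigma}\ll N\ll x^{1/2}$, and let $\alpha$ be at scale $x/N$. If $4\sigma+14(\theta-\frac12)+8\delta<1$, then $\alpha*\psi$ satisfies (1). Under (2) we may take $\sigma=\frac18$.

**(II)** [BI, Lemma 1]. Let $\rho\le1_{\mathbb P}$ be supported on integers in $[x,2x]$ with no prime factor below a fixed power of $x$. Suppose that $\rho$ has exponent $\theta_0$ to smooth moduli and that $\sum\rho(n)=(1-c+o(1))x/\log x$. Then $H_m\ll e^{c_0m}$ for every $c_0>2/(\theta_0(1-c))$.

**(III)** We use Deligne's theorem on weights [D] and these facts, for large primes $p$.

- The function $\mathrm{Kl}_3(z)=p^{-1}\sum_{n_1n_2n_3=z}e_p(n_1+n_2+n_3)$ is the trace function of a lisse sheaf $\mathcal K$ on $\mathbb G_m$. It has rank 3 and weight 0, is tame at $0$, has slopes $\frac13$ at $\infty$, and has geometric monodromy group $SL_3$ [K1, Theorems 4.1.1 and 11.1].
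- For a nontrivial character $\chi$, the function
$$t\mapsto p^{-5/2}\sum_{y_1y_2y_3=t\,n_1n_2n_3}\chi(n_1n_2n_3)\,e_p\Big(\sum n_i-\sum y_i\Big)$$
is bounded on $\mathbb F_p^\times$. On $\mathbb G_m\setminus\{1\}$ it is, up to sign, the trace function of a tame, lisse, geometrically irreducible sheaf of rank 3 and weight 0. Its local monodromy at $1$ is a nontrivial pseudoreflection [K2, Theorem 8.4.2].
- The Fourier transform on $\mathbb A^2$ preserves geometrically simple perverse sheaves and raises weights by 2 [La]. A simple perverse sheaf with support $\mathbb A^2$ has cohomology only in degrees $-2$ and $-1$, and the latter has finite support [BBD].
- Complexes built from $\mathcal K$ and Artin–Schreier sheaves by boundedly many of the six operations and intermediate extensions, along maps of bounded degree, have complexity bounded independently of $p$ [SFFK, §6]. In particular their stalks have dimension $O(1)$, and a cohomology sheaf with finite support is supported on $O(1)$ points.

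## 3. Two complete sums

Put $K(z;q)=q^{-1/2}S(1,z;q)$, where $S$ is the Kloosterman sum. On $\mathbb F_p^2$ define $F_p(X,X)=0$ and, for $X\ne X'$,
$$F_p(X,X')=K\Big(\frac X{(X-X')^2};p\Big)K\Big(\frac{X'}{(X-X')^2};p\Big).$$
For a function $G$ on $\mathbb F_p^2$ let $A_G(t,\xi)=\sum_wG(w+t)\overline{G(w)}e_p(\xi\cdot w)$.

**Lemma 1.** *For every $\xi\in\mathbb F_p^2$ there is a set $E(\xi)$ of $O(1)$ points such that*
$$A_{F_p}(t,\xi)\ll p\,\big(1+p^{1/2}1_{t\in E(\xi)}+p\,1_{t=0}\big).$$

*Proof.* We may assume that $p$ is large.

*Step 1: the Fourier transform of $F=F_p$.* Changing a bounded function $G$ by $O(1)$ on $O(1)$ lines changes $A_G$ by $O(p)$. So we may redefine $F(X,X)=\sum_{n^{-2}=X}e_p(n)$. For $D=X-X'\ne0$ we have
$$F(X,X')=\frac1p\sum_{n,n'\ne0}e_p\Big(\frac{Xn-X'n'+1/n-1/n'}D\Big).$$
Put $k=\alpha-\beta$. Summing over $X$ with $D$ fixed gives
$$\hat F(\alpha,\beta):=\frac1p\sum_{X,X'}F(X,X')e_p(\beta X'-\alpha X)=\frac1p\sum_{\substack{n,n'\ne0,\ D\\ n-n'=kD}}e_p\Big(n'-\frac k{nn'}-\beta D\Big),$$
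where the terms with $D=0$ come from the redefined values. If $\alpha\beta k\neq0$, this equals $\mathrm{Kl}_3(f)$ with $f=\alpha\beta/(\alpha-\beta)$. Otherwise it is $O(1)$.

By Plancherel, $|A_F(t,\xi)|=|A_{\hat F}(\xi,t)|$ up to sign changes in the coordinates. Put $f_\xi(w)=f(w+\xi)$, and let $U$ be the complement of the lines of zeros and poles of $f$ and $f_\xi$. It suffices to prove the stated bound for
$$\sum_{w\in U(\mathbb F_p)}\mathrm{Kl}_3(f_\xi(w))\overline{\mathrm{Kl}_3(f(w))}\,e_p(t\cdot w).\tag{3}$$

*Step 2: reduction to a statement about supports.* If $\xi\ne0$, let $\mathcal G=f_\xi^*\mathcal K\otimes f^*\mathcal K^\vee$. With $(\alpha',\beta')=(\alpha,\beta)+\xi$, the Jacobian of $(f,f_\xi)$ has numerator $\pm(\alpha\beta'-\alpha'\beta)(\alpha\beta'+\alpha'\beta)$, a nonzero polynomial. So $(f,f_\xi)$ is dominant, and the image of $\pi_1(U)$ has finite index in $\pi_1(\mathbb G_m^2)$. Since $SL_3\times SL_3$ is connected, $\mathcal G$ is geometrically irreducible.

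If $\xi=0$, let $\mathcal G$ be the pullback by $f$ of the sheaf of trace-zero endomorphisms of $\mathcal K$. It is also geometrically irreducible. The omitted constant function contributes $O(p+p^21_{t=0})$ to (3).

Let $P$ be the intermediate extension of $\mathcal G[2]$ to $\mathbb A^2$, and let $P'$ be its Fourier transform. Outside $U$, the trace function of $P$ is $O(1)$, except at $O(1)$ points where it is $O(p^{1/2})$. So the contribution of $\mathcal G$ to (3) is the trace of $P'$ at $t$, plus $O(p)$.

The perverse sheaf $P'$ is geometrically simple of weight 4. If its support is $\mathbb A^2$, then $\mathcal H^{-2}(P')$ contributes $O(p)$ everywhere and $\mathcal H^{-1}(P')$ contributes $O(p^{3/2})$ at $O(1)$ points. This gives the lemma.

*Step 3: $P'$ has full support.* We work over $\overline{\mathbb F}_p$. Suppose first that the support lies in a line. Then $\mathcal G$ is a sum of Artin–Schreier sheaves on every line in some direction. But $f$ is nonconstant on a general line in any given direction, so $f^*\mathcal K$ has monodromy $SL_3$ there and $\mathcal G$ has infinite monodromy. This is a contradiction.

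Suppose next that the support is an irreducible curve $C$ which is not a line. Then $P'$ is the direct image of $\mathcal H[1]$, for a nonzero middle-extension sheaf $\mathcal H$ on the normalization $\tilde C$. For all but finitely many directions $u$, the map $\pi(t)=u\cdot t$ on $\tilde C$ is finite and separable of degree $\deg C$.

By Fourier inversion, $\dim(\pi_*\mathcal H)_c$ is, up to sign, the Euler characteristic of $P$ on the line $\{\lambda u\}$, twisted by $e_p(c\lambda)$. On this line $f$ and $f_\xi$ have simple poles at infinity, so $\mathcal G$ has slopes at most $\frac13$ there. By the Grothendieck–Ogg–Shafarevich formula, the Euler characteristic is the same for all $c\ne0$. It is $O(1)$ by (III).

On the other hand,
$$\dim(\pi_*\mathcal H)_c\le\operatorname{rank}(\mathcal H)\cdot\#\pi^{-1}(c),$$
with equality for general $c$. Hence $\deg C=O(1)$ and $\pi$ is unramified over $\mathbb G_m$.

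A nonconstant function of degree less than $p$ has nonzero differential. Applied to linear forms, this shows that the tangent direction of $C$ is not constant. So at a general point $t\in C$ we may take $u$ to annihilate the tangent. Then $\pi$ ramifies at $t$, which forces $u\cdot t=0$. Thus $d(t_2/t_1)=0$ on $C$. It follows that $t_2/t_1$ is constant and $C$ is a line, a contradiction. ∎

For squarefree $q$, with $g(\chi)$ the Gauss sum, define
$$k(z;q)=\frac1{q\varphi(q)}\sum_{\chi\text{ primitive mod }q}g(\chi)^3\bar\chi(z)=\prod_{p\mid q}k\big(z(q/p)^{-3};p\big).$$
Modulo $p$ we have $k(0)=0$, $k(z)=\mathrm{Kl}_3(z)+O(p^{-2})$ for $z\ne0$, and $\sum_zk(z)=0$. Weil's bound gives $\sum_zk(z)e_p(\ell z)\ll p^{1/2}$. Orthogonality gives
$$\sum_zk(z)\overline{k(tz)}=p\Big(1_{t=1}-\frac1{p-1}\Big)\qquad(t\ne0).\tag{4}$$
For $\xi_1,\xi_2\ne0$ put
$$C_p(\xi_1,\xi_2)=p^{-1/2}\sum_hk(\xi_1h)\overline{k(\xi_2h)}e_p(h).$$
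This is $O(1)$, because the associated sheaf has all slopes 1 at infinity.

**Lemma 2.** *If $b\ne0,1$, then for all multiplicative characters $\chi,\chi'$ modulo $p$,*
$$\sum_{\xi_1,\xi_2\ne0}C_p(\xi_1,\xi_2)\overline{C_p(\xi_1,b\xi_2)}\,\chi(\xi_1)\bar\chi'(\xi_2)\ll p.$$

*Proof.* Put $J_\chi(t)=\sum_z\chi(z)k(z)\overline{k(tz)}$. Expanding the two factors with variables $h$ and $th$ turns the sum into
$$\frac1p\sum_{t\ne0}J_\chi(t)\overline{J_{\chi'}(bt)}\,G(t),\qquad G(t)=\sum_{h\ne0}\bar\chi\chi'(h)e_p(h(1-t)).$$
For trivial $\chi$, the function $J_\chi$ is given by (4). Otherwise it is $p^{1/2}$ times the hypergeometric function in (III), up to $O(1/p)$.

If $\chi=\chi'$, then $G(t)=p1_{t=1}-1$, and the triangle inequality suffices because $b\neq1$. If exactly one character is trivial, its $J$ has $\ell^1$ norm $O(p)$ and the other two factors are $O(p^{1/2})$.

In the remaining case $G(t)=g(\bar\chi\chi')\,\chi\bar\chi'(1-t)$. The sheaves attached to $J_\chi(t)G(t)$ and $J_{\chi'}(bt)$ are geometrically irreducible. They are not isomorphic, since only the second is ramified at $1/b$. Deligne's theorem gives square-root cancellation in $t$. ∎

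## 4. Kloosterman sums on average over the modulus

**Proposition 3.** *Let $b\in\mathcal M$, $1\le Y\le S\le DY$, $Y\le D$, and $L=(DS/Y)^{1/2}$. For real $\vartheta_1,\vartheta_2$ put*
$$B=\sum_{d\sim D,\ db\in\mathcal M}\Big|\sum_{y\le Y}\sum_{s\le S}e(\vartheta_1y+\vartheta_2s)K(ays;db)\Big|.$$
*Then*
$$B^2\lessapprox D^3YS+(DYS)^2\big(b^{1/3}L^{-1}+b^{-1/3}\big)\big(1+b^{5/12}L^{-3/4}\big).$$

*Proof. Step 1: removing the modulus $d$.* This step adapts the main idea of [S1]. We have
$$K(ays;db)=K(ays\bar b^2;d)\,K(ays\bar d^2;b).$$
The first factor is $\lessapprox1$ and depends on $(y,s)$ only through $ys\bmod d$. Apply Cauchy–Schwarz over $d$ and this residue class, and extend the sum to all $d\sim D$ coprime to $b$. On expanding the square, write $ys-y's'=jd$. The terms with $j=0$ give $D^3YS$, so
$$B^2\lessapprox D^3YS+D^2\sum_v|\Sigma_v|.\tag{5}$$
Here $v=(y,y',j)$ runs over $1\le y,y'\le Y$ and $0<|j|\le J:=YS/D$. We may assume $J\ge1$. The sum $\Sigma_v$ is
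$$\Sigma_v=\sum e(\vartheta_2(s-s'))\,K(ays\bar d^2;b)\,K(ay's'\bar d^2;b)\,1_{(d,b)=1},$$
taken over the points with $1\le s,s'\le S$ and $d\sim D$ of the rank two lattice
$$\Lambda_v=\{(s,s',d)\in\mathbb Z^3:ys-y's'=jd\}.$$

Let $g=(yy'j,b)$. Write $g=g_1g_2g_3$ with $g_1\mid y$, $g_2\mid y'$, $g_3\mid j$ and $(g_3,yy')=1$. Then $g_3\le J\le S$, and $y,y',s'$ determine $s\bmod g_3$. So each value of $g$ accounts for $\lessapprox(YS)^2/g$ terms. Hence the $v$ with $g>b^{1/3}$ contribute $\lessapprox(YS)^2b^{-1/3}$ to $\sum|\Sigma_v|$, which is acceptable.

For each remaining $v$, factor $b=b_1b_2$ with $g\mid b_1$ and $b_1\approx b^{1/3}$.

*Step 2: the shape of the lattices.* Let $\Omega=[-S,S]^2\times[-2D,2D]$, and let $\lambda_1\le\lambda_2$ be the successive minima of $\Lambda_v$ with respect to $\Omega$. In a reduced basis, $\Lambda_v\cap\Omega$ lies in a box $|n_i|\le L_i$, where $L_i\asymp1+1/\lambda_i$ and $P:=L_1L_2\ll\#(\Lambda_v\cap\Omega)$.

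Put $W=Y^2J$, so that $WL^2=(YS)^2$. For $T\ge1$, count the pairs $(v,w)$ with $0\ne w\in\Lambda_v\cap T^{-1}\Omega$. Treating $d\ne0$ and $d=0$ separately, the divisor bound shows that their number is
$$\lessapprox(YS/T)^2+JYS/T\le W(L^2/T^2+L/T),$$
because $S/Y\le L$. Taking first $T=1$ and then dyadic $T\ge L$ gives
$$\sum_vP\lessapprox WL^2,\qquad\sum_vL_1\lessapprox WL.\tag{6}$$

*Step 3: differencing in two dimensions.* Let $p\mid b_2$ and $a_p=a(b/p)^{-2}$. Since $p\nmid yy'j$, the map
$$(s,s',d)\mapsto(X,X')=\Big(\frac{ys}{a_pj^2},\frac{y's'}{a_pj^2}\Big)$$
identifies $\Lambda_v/p\Lambda_v$ with $\mathbb F_p^2$. It turns the factor at $p$ of the summand into $F_p(X,X')$.

After separating the interval conditions on $s,s',d$, it suffices to bound
$$\Sigma=\sum_{|n_i|\le L_i}e(\vartheta\cdot n)\,\Phi_1(n)\Phi_2(n),\qquad\Phi_2(n)=\prod_{p\mid b_2}F_p(M_pn).$$
Here $M_p\in GL_2(\mathbb F_p)$, and $\Phi_1\lessapprox1$ has period $b_1$.

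Put $T_i=\lfloor L_i/b_1\rfloor$ and $T=(1+T_1)(1+T_2)\ge P/b_1^2$. Average over the shifts $n\mapsto n+b_1t$ with $0\le t_i\le T_i$. Cauchy–Schwarz removes $\Phi_1$ and gives
$$|\Sigma|^2\lessapprox Pb_1^2+\frac PT\sum_{t\ne0,\ |t_i|\le T_i}\Big|\sum_n\Phi_2(n+b_1t)\Phi_2(n)\Big|,$$
where $n$ runs over a sub-box depending on $t$.

Complete the inner sum modulo $b_2$. The weights of the frequencies $\xi$ have a majorant independent of $t$, of total mass $\lessapprox(1+L_1/b_2)(1+L_2/b_2)$. For fixed $\xi$, Lemma 1 bounds the sum over $t\ne0$ of the absolute values of the complete sums by
$$\lessapprox b_2\sum_{\substack{cc'\mid b_2\\c'\le T_1}}c^{1/2}c'\Big(1+\frac{T_1}{cc'}\Big)\Big(1+\frac{T_2}{cc'}\Big)\lessapprox b_2\big(T+(b_2T_1)^{1/2}\big).$$
Here $c$ collects the primes at which $t$ is exceptional, and $c'$ those at which $t\equiv0$. Since $b_1\approx b^{1/3}$ and $b_2\approx b^{2/3}$, we obtain
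$$|\Sigma_v|^2\lessapprox\big(b^{2/3}+L_1+Pb^{-2/3}\big)\big(P+b^{5/6}L_1^{1/2}\big).$$

Now use Cauchy–Schwarz over $v$, the bounds (6), and $L\le b^{2/3}+L^2b^{-2/3}$. They give
$$\sum_v|\Sigma_v|\lessapprox W\big(b^{1/3}+Lb^{-1/3}\big)\big(L+b^{5/12}L^{1/4}\big).$$
Inserting this in (5) proves the proposition. ∎

## 5. Points on modular hyperbolas

**Proposition 4.** *Let $x^\gamma\le N\le x^{1/2}$, $M=x/N$, $R\ge x^{0.39}$ and $\kappa,\lambda\in\mathbb Z$. Let $w\in\mathcal M$ satisfy $RwN\ll x^{4\theta-1+12\delta}$. For each $r$ let $B_r\subset[0,O(M)]\times[0,O(N)]$ be a product of intervals, and put*
$$\mathcal N_r=\#\{(m,n)\in B_r:(m+\kappa r)(n+\lambda r)\equiv a\ (\mathrm{mod}\ rw)\}.$$
*Then*
$$\sum_{r\sim R,\ rw\in\mathcal M}\Big|\mathcal N_r-\frac{\varphi(rw)}{(rw)^2}\operatorname{area}(B_r)\Big|\ll\frac{x^{1-\eta}}w.$$

*Proof.* Bound $1_{B_r}$ above and below by products $\Psi_1(m/M)\Psi_2(n/N)$ with $\Psi_i^{(j)}\ll x^{j\eta}$. This changes the area by $O(x^{1-\eta})$, which is acceptable. With $q=rw$, Poisson summation expresses the smoothed count as
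$$\frac x{q^2}\sum_{y,s}\hat\Psi_1\Big(\frac{yM}q\Big)\hat\Psi_2\Big(\frac{sN}q\Big)e_w(-\kappa y-\lambda s)\,S(y,as;q).$$
We may truncate to $|y|\le x^{2\eta}q/M$ and $|s|\le x^{2\eta}q/N$. The term $y=s=0$ is the main term. The other terms with $ys=0$ involve Ramanujan sums and contribute $\lessapprox x/(qN)$.

For $ys\ne0$ use Selberg's identity $S(y,as;q)=\sum_{g\mid(y,s,q)}g\,S(1,ays/g^2;q/g)$. These terms then contribute $(x/q)\sum_{g\mid q}Z_{r,g}$, where $q'=q/g$ and
$$Z_{r,g}=q'^{-1/2}\sum_{ys\ne0}\hat\Psi_1\Big(\frac{yM}{q'}\Big)\hat\Psi_2\Big(\frac{sN}{q'}\Big)e_w(-g\kappa y-g\lambda s)K(ays;q').$$
It suffices to show that $\sum_{r,g}|Z_{r,g}|\lessapprox Rx^{-\varepsilon/2}$. Weil's bound gives $Z_{r,g}\lessapprox q'^{3/2}/x$, which handles $q'\le x^{2/3-\varepsilon}$.

Suppose that $q'>x^{2/3-\varepsilon}$. By (2) we have $q\le x^{0.704}$, so $g\le x^{0.04}$. Write $g=g_1g_2$ with $g_1\mid r$ and $g_2\mid w$. Since $r/g_1\ge x^{0.35}\ge x/q'$, we can factor $r=g_1r_1d$ with $d\approx x^{1-\varepsilon}/q'$.

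Fix $g_1,g_2,r_1$, and put
$$D=\frac R{g_1r_1},\qquad b=\frac{r_1w}{g_2},\qquad Q=Db.$$
Then $d\sim D$, $q'=db$ and $DQ\approx x^{1-\varepsilon}$. The sum of $D$ over all $g_1,g_2,r_1$ is $\lessapprox R$. It is therefore enough to prove $\sum_d|Z_{r,g}|\lessapprox Dx^{-\varepsilon/2}$.

Separate the weights $\hat\Psi_i$ and the signs of $y$ and $s$. This bounds $\sum_d|Z_{r,g}|$ by $\lessapprox Q^{-1/2}B$, with $B$ as in Proposition 3 for $\pm a$, and with
$$Y=2x^{2\eta}Q/M,\qquad S=2x^{2\eta}Q/N.$$
We may assume $Y\ge1$. The other hypotheses hold because $1\le S/Y\le x^{0.2}$, $Y\le x^{0.21}$ and $D\ge x^{0.29}$.

We need $B^2/(D^2Q)\lessapprox x^{-\varepsilon}$. The first term in Proposition 3 gives $DYS/Q\approx x^{-\varepsilon}$. For the second, write $Q=x^\mu$ and $N=x^\nu$. Up to factors $x^{O(\varepsilon)}$, we have $YS=b=x^{2\mu-1}$ and $L=x^{1-\nu-\mu/2}$. The four resulting exponents of $x$ are
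$$\frac{25\mu+6\nu-20}6,\qquad\frac{7\mu-5}3,\qquad\frac{43\mu+14\nu-36}8,\qquad\frac{85\mu+18\nu-68}{24}.$$
We have $\nu\ge\gamma$, and (2) gives $\mu+\nu<(20+19\gamma)/25$ with a fixed margin. Therefore
$$25\mu+6\nu<20,\qquad\mu<0.704,\qquad43\mu+14\nu<34.4+3.68\gamma<36,$$
and $85\mu+18\nu\le3.4(25\mu+6\nu)<68$. So all four exponents are negative, with margins independent of $\varepsilon$. ∎

## 6. The Type II estimate

Let $D_0=\exp(\mathcal L^{1/3})$. Let $\mathcal Q$ be the set of $q\in\mathcal M$ with $x^{1/2-2\delta}<q\le x^\theta$ whose prime factors up to $D_0$ have product at most $x^{1/3}$.

Call a divisor of $q$ *initial* if it is the product of the $j$ smallest prime factors of $q$, for some $j$. For $q\in\mathcal Q$ write $q=q_0v$, where $q_0$ is the largest initial divisor not exceeding $x^{1/2-2\delta}$. Then $1<v\le x^{\theta-1/2+3\delta}$. Define
$$\mathcal D(f)=\sum_{q\in\mathcal Q}\Big|\sum_{n\equiv a\,(q_0)}f(n)\Big(1_{n\equiv a\,(v)}-\frac1v\Big)\Big|.$$

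**Proposition 5.** *Let $\alpha,\beta$ be sequences at scales $M,N$, with $MN\asymp x$ and $M,N\gg x^\gamma$. Then $\mathcal D(\alpha*\beta)$ is negligible.*

*Proof.* The reduction to Proposition 4 is a form of the dispersion argument of [Z, P1]. We may assume that $x^\gamma\le N\le x^{1/2}$ and $M=x/N$. By Shiu's bound, the terms with $\tau(m)$ or $\tau(n)$ above $\mathcal L^B$ contribute $O(x\mathcal L^{O(1)-B})$. So we may also assume $|\alpha|,|\beta|\le1$.

Write $q_0=ru$, where $r$ is the largest initial divisor not exceeding $Nx^{-2\delta}$. Every prime factor of $uv$ exceeds $D_0$. Restrict to $r\sim R$ and $u\sim U$, where
$$Nx^{-3\delta}\ll R\le Nx^{-2\delta},\qquad Mx^{-4\delta}\ll RU^2\le Mx^{-\delta}.$$

Replace the absolute values by unimodular coefficients $c_{r,u}(v)$, and put $c_{r,u}(1)=-\sum_{v>1}c_{r,u}(v)/v$. Then
$$c_{r,u}(v)\ll\mathcal L,\qquad\sum_{v\ge1}c_{r,u}(v)/v=0.\tag{7}$$

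Let $Z=\mathcal L^B$ with $B$ large. Cut the ranges of $m$ and $n$ into intervals $I$ and $J$ of lengths $M_1=ZRU^2$ and $N_1=ZR$. It suffices to prove, for each pair $I,J$, that
$$\mathcal T:=\sum_r\sum_{m\in I,\,n\in J}\alpha_m\beta_n\sum_{u,v}c_{r,u}(v)1_{mn\equiv a\,(ruv)}\ll M_1N_1\mathcal L^{O(1)}Z^{-1/4},\tag{8}$$
with the exponent $O(1)$ independent of $B$.

Every $w$ used below satisfies $w\ll U^2x^{4\theta-2+12\delta}$, so Proposition 4 applies to it. Note also that $M_1N_1\gg x^{1-7\delta}=x^{3\delta}x^{1-\eta}$.

*First application of Cauchy–Schwarz.* Applying it over $r$ and $m$ gives
$$|\mathcal T|^2\ll RM_1\sum_{|\ell|\le Z}|\mathcal T_\ell|.$$
Here $\mathcal T_\ell$ collects the terms in which the two copies of $n$ are $n$ and $n'=n+\ell r$. The congruences in $\mathcal T_\ell$ are $mn\equiv a\ (ruv)$ and $mn'\equiv a\ (u'v')$. Proposition 4 with $w=[uv,u'v']$ gives $\mathcal T_0\ll M_1N_1\mathcal L^{O(1)}$.

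Let $\ell\ne0$. A prime dividing both $uv$ and $u'v'$ would divide $\ell r$. This is impossible, since it exceeds $D_0>Z$ and does not divide $r$. So we may impose $(uv,u'v')=1$.

To separate $v$ from $v'$, colour the primes red or blue independently and uniformly at random. Let $X(v)$ be $2^{\omega(v)}$ if all prime factors of $v$ are red, and $0$ otherwise. Define $X'$ in the same way with blue. Then $\mathbb E\,X(v)X'(v')=1_{(v,v')=1}$.

*Second application of Cauchy–Schwarz.* Apply it over the colouring and over $r,u,u',n$ with $(u,u')=1$. This removes $\beta_n\overline{\beta_{n'}}$. The two copies of $m$ satisfy $m'=m+\ell'ruu'$, and
$$|\mathcal T_\ell|^2\ll RU^2N_1\sum_{|\ell'|\le Z}|\mathcal T_{\ell,\ell'}|,$$
where
$$\mathcal T_{\ell,\ell'}=\sum_{r,u,u'}\sum_{v_1,\dots,v_4}c_{r,u}(v_1)\overline{c_{r,u'}(v_2)c_{r,u}(v_3)}\,c_{r,u'}(v_4)\;2^{\omega((v_1,v_3))+\omega((v_2,v_4))}\,\mathcal N.$$
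The sum is restricted to $(uv_1v_3,u'v_2v_4)=1$. The quantity $\mathcal N$ counts the pairs $(m,n)$ with $m,m'\in I$, $n\in J$ and
$$mn\equiv a\ (ruv_1),\quad mn'\equiv a\ (u'v_2),\quad m'n\equiv a\ (v_3),\quad m'n'\equiv a\ (v_4).\tag{9}$$

If $\ell'\ne0$, the argument above shows that $\mathcal N=0$ unless $(v_1,v_3)=(v_2,v_4)=1$. In all remaining cases, including $\ell'=0$, the system (9) is the congruence of Proposition 4 with $w=uu'[v_1,v_3][v_2,v_4]$. Indeed, we may take

- $\kappa\equiv0\ (uu'v_1v_2)$ and $\kappa\equiv\ell'uu'\ (v_3v_4)$;
- $\lambda\equiv0\ (u[v_1,v_3])$ and $\lambda\equiv\ell\ (u'[v_2,v_4])$.

Neither depends on $r$. In particular $\mathcal T_{\ell,0}\ll M_1N_1\mathcal L^{O(1)}$.

For $\ell'\ne0$, the error terms in Proposition 4 total $O(x^{1-\eta}\mathcal L^{O(1)})$. In the main terms, the area does not depend on the $v_i$. Replace each $\varphi(v_i)/v_i^2$ by $1/v_i$, and drop the coprimality conditions just imposed on the $v_i$. All primes involved exceed $D_0$, so this costs $O(M_1N_1\mathcal L^{O(1)}/D_0)$. What remains vanishes by (7).

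Hence $\mathcal T_\ell\ll M_1N_1\mathcal L^{O(1)}Z^{-1/2}$ for $\ell\ne0$, and (8) follows. ∎

## 7. The Type III estimate

**Proposition 6.** *Let $\alpha$ be a sequence at scale $M\ll x^\beta$, where $\beta=(3\gamma-1)/2$. Let $\psi_1,\psi_2,\psi_3$ be smooth at scales $N_1,N_2,N_3$, with $MN_1N_2N_3\asymp x$. Then $f=\alpha*\psi_1*\psi_2*\psi_3$ satisfies (1).*

*Proof.* The last inequality in (2) says that $14\theta+5\beta<8$. Since $\theta>\frac12$, we have
$$14\theta+5\beta<8,\qquad10\theta+5\beta<6,\qquad3\theta+2\beta<2.\tag{10}$$
Steps 1 and 2 follow [P1]. The extra saving comes in Step 3.

*Step 1: dual sums.* Expand $\Delta(f;q)$ in characters of conductor $q'=q/g>1$. Detect the coprimality of the three smooth variables to $g$ by Möbius sums over $d_i\mid g$, and apply Poisson summation to each variable.

Fix $g$, the $d_i$ and a range $q'\sim Q$. Put $d=d_1d_2d_3$ and $N=N_1N_2N_3$. The dual variables may be restricted to $0<|h_i|\le x^\eta d_iQ/N_i$. After separating their weights, the contribution to (1) is $\lessapprox N|\Sigma|/(gdQ^2)$, where
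$$\Sigma=\sum_{q'\sim Q}c_{q'}\sum_{(m,gq')=1}\alpha_m\sum_{0<|h|\le H}b_h\,k(ah\overline{dm};q'),\qquad H=x^{3\eta}dQ^3/N.$$
Here $b_h\lessapprox1$, and $c_{q'}\ll1$ is supported on $gq'\in\mathcal M$.

Put $\sigma=|\Sigma|/(QMH)$ and $T=Q^2M/x$, so that $H\gg QT$. The contribution is $\lessapprox xT\sigma/g$. It therefore suffices to prove $(T\sigma)^2\lessapprox x^{-\varepsilon/2}$.

*Step 2: Cauchy–Schwarz and completion.* Let $V=\max(1,x^\varepsilon T^2/M)$. By (10), $V\le Q^{1/2}$. Factor each $q'=rs$ with $s\approx V$. Apply Cauchy–Schwarz over $r$ and $h$, using a nonnegative Schwartz majorant $W$ of $1_{[-1,1]}$ with $\hat W$ supported in $[-1,1]$. This gives
$$|\Sigma|^2\lessapprox\frac{QH}V\sum_{r,s_1,s_2}|\mathcal U|,$$
$$\mathcal U=\sum_{m_1,m_2}\alpha_{m_1}\overline{\alpha_{m_2}}\sum_hW\Big(\frac hH\Big)k(ah\overline{dm_1};rs_1)\,\overline{k(ah\overline{dm_2};rs_2)}.$$
Restrict to $(s_1,s_2)\asymp G$ and move this common factor into $r$. Now $r\approx QG/V$ and $s_1,s_2\approx V/G$ are pairwise coprime, and each triple occurs $\lessapprox1$ times.

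Poisson summation in $h$ produces a factor $H(rs_1s_2)^{-1/2}$, frequencies $|\ell|\le rs_1s_2/H$, and a product of local sums normalized by $p^{-1/2}$. The local sums are as follows.

- If $p\mid s_i$, the sum is $O(1)$, involves only $m_i$ among $m_1,m_2$, and vanishes when $p\mid\ell$.
- If $p\mid(r,\ell)$, then by (4) it equals $p^{1/2}\big(1_{m_1s_1^3\equiv m_2s_2^3\,(p)}-\frac1{p-1}\big)$.
- If $p\mid r$ and $p\nmid\ell$, it equals $C_p(\xi_1/m_1,\xi_2/m_2)$, where
$$(\xi_1,\xi_2)\equiv\frac a{d\ell(r/p)^2}\Big(\frac{s_2}{s_1^2},\frac{s_1}{s_2^2}\Big)\pmod p.\tag{11}$$

The frequency $\ell=0$ survives only when $s_1=s_2=1$. Its contribution to $\mathcal U$ is then $\lessapprox(H/r)\sum_{m_1,m_2}(m_1-m_2,r)$. So it contributes $\lessapprox1/(VM)+1/Q$ to $\sigma^2$.

*Step 3: an averaged operator norm.* Fix $r$ and $\ell\ne0$, and put $r_0=(r,\ell)$. Let $\mathbf C$ be the matrix with entries $\prod_{p\mid r/r_0}C_p(\xi_1/m_1,\xi_2/m_2)$, indexed by the integers $m_1,m_2\asymp M$ coprime to $r$. Multiplying a matrix entrywise by a congruence indicator as above does not increase its operator norm. Hence the sum over $m_1,m_2$ is $\lessapprox Mr_0^{1/2}\|\mathbf C\|$.

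Factor $r/r_0=r_1r_2$ with $r_2\approx\min(V/G,r/r_0)$. Split the columns into classes modulo $r_1$. In each block the factor modulo $r_1$ depends only on the row, so it may be discarded. Bound the Gram matrix of each block by its largest diagonal entry plus the Hilbert–Schmidt norm of its off-diagonal part. Summing over the blocks gives
$$\|\mathbf C\|^2\lessapprox r_1M+\Big(r_1\sum_{\substack{m_2\equiv m_2'\,(r_1)\\m_2\ne m_2'}}|\Gamma(m_2,m_2')|^2\Big)^{1/2},$$
$$\Gamma(m_2,m_2')=\sum_{m_1}\prod_{p\mid r_2}C_p\Big(\frac{\xi_1}{m_1},\frac{\xi_2}{m_2}\Big)\overline{C_p\Big(\frac{\xi_1}{m_1},\frac{\xi_2}{m_2'}\Big)}.$$

The map (11) is at most three-to-one on pairs of units modulo each $p$, and $r_2\lessapprox V/G$. So the sum of $|\Gamma|^2$ over $s_1,s_2$ is $\lessapprox(V/G)^2$ times its mean over all pairs of units $\xi\bmod r_2$.

We evaluate that mean by Parseval's identity for multiplicative characters $(\chi,\chi')$. For fixed $\chi$, the squared absolute values of the normalized Fourier coefficients of the factor at $p$ sum over $\chi'$ to $O(1)$. If $p\nmid m_2-m_2'$, Lemma 2 improves this to $O(1/p)$. Hence the mean is
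$$\lessapprox\frac{(m_2-m_2',r_2)}{r_2}\sum_{\chi\bmod r_2}\Big|\sum_{m_1}\chi(m_1)\Big|^2\lessapprox(m_2-m_2',r_2)\,M\Big(1+\frac M{r_2}\Big).$$

It follows that
$$(G/V)^2\sum_{s_1,s_2}\|\mathbf C\|^2\lessapprox r_1M+M^{3/2}+M^2r_2^{-1/2}.$$
We have $r_1\lessapprox QG^2/V^2$ and $1/r_2\lessapprox r_0G/V$. So the corresponding average of $\|\mathbf C\|$ is $\lessapprox Gr_0^{1/4}M\Theta$, where
$$\Theta=\frac{Q^{1/2}}{VM^{1/2}}+M^{-1/4}+V^{-1/4}.$$

The average of $r_0^{3/4}$ over $\ell\ne0$ is $\lessapprox1$. Thus the nonzero frequencies contribute $\lessapprox(QV/G)^{3/2}GM^2\Theta$ to $\sum|\mathcal U|$, and hence $\lessapprox(QV)^{1/2}\Theta/H$ to $\sigma^2$. Altogether,
$$(T\sigma)^2\lessapprox\frac{T^2}{VM}+\frac T{(VM)^{1/2}}+\frac{T^2}Q+\frac{TV^{1/2}}{Q^{1/2}M^{1/4}}+\frac{TV^{1/4}}{Q^{1/2}}.$$
The first two terms are at most $x^{-\varepsilon/2}$, by the choice of $V$. The other three are
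$$\ll\Big(\frac{Q^3M^2}{x^2}\Big)^{1/2}+x^\varepsilon\Big(\frac{Q^{14}M^5}{x^8}\Big)^{1/4}+x^\varepsilon\Big(\frac{Q^{10}M^5}{x^6}\Big)^{1/4},$$
which is $O(x^{-\varepsilon})$ by (10). ∎

## 8. Proofs of the theorems

Put $z=x^{1-2\gamma}$. Divide the products $p_1\cdots p_5$ of primes $z\le p_1<\dots<p_5$ into two sets: $\mathcal B$ contains those with $p_4p_5<x^\gamma$, and $\mathcal B'$ contains the rest. Let
$$\rho=(1_{\mathbb P}-24\cdot1_{\mathcal B})\,1_{[x,2x]}.$$
This is essentially the minorant of [BI]. We decompose it by Linnik's identity.

**Proposition 7.** *Under (2), the function $\rho$ satisfies (1).*

*Proof. Step 1: reduction to $\mathcal D(\rho)$.* Let $f$ be a sequence at scale $x$. The prime factors of $v$ exceed $D_0$, so the inner sum in $\mathcal D(f)$ equals
$$\Delta(f;q)-\frac1v\Delta(f;q_0)+O\Big(\frac{x\mathcal L^{O(1)}}{qD_0}\Big).\tag{12}$$
In particular, (1) implies that $\mathcal D(f)$ is negligible.

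For $f=\rho$, the moduli up to $x^{1/2-2\delta}$ are covered by Bombieri–Vinogradov. For $1_{\mathcal B}$, one first cuts the ranges of the $p_i$ into intervals of relative length $\mathcal L^{-B}$. The larger moduli outside $\mathcal Q$ have $\omega(q)\ge\mathcal L^{2/3}/3$, so the trivial bound handles them. By (12), it remains to show that $\mathcal D(\rho)$ is negligible.

*Step 2: decomposition.* Let $\phi$ be the indicator of the integers with no prime factor below $z$. Then $\phi=1*\mu_z$, where $\mu_z$ is $\mu$ restricted to integers whose prime factors are all below $z$. For squarefree $n\in[x,2x]$, Linnik's identity gives
$$1_{\mathbb P}(n)=\sum_{j\ge1}\frac{(-1)^{j-1}}j(\phi-1_{\{1\}})^{*j}(n).$$
Since $z^6>2x$, the terms with $j\ge6$ vanish. The term $j=5$ is $24\cdot1_{\mathcal B\cup\mathcal B'}(n)$. Thus, on squarefree $n\in[x,2x]$, the function $\rho$ is a fixed linear combination of $1_{\mathcal B'}$ and of $\phi^{*j}$ for $1\le j\le4$.

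The integers divisible by $p^2$ for some $p\ge z$ contribute $O(x^{0.9})$ to $\mathcal D$. To see this, count the cofactor when $p\le x^{1/3}$, and fix the cofactor and count $p$ otherwise.

Insert smooth dyadic partitions in every variable, and keep the pieces whose scales have product $X\asymp x$. Smooth the cutoff $1_{[x,2x]}$ at relative scale $\mathcal L^{-B}$, using Shiu's bound. Remove it by Mellin inversion, which twists each variable by $n^{it}$ with $|t|\le\mathcal L^{O(1)}$.

The pieces of $1_{\mathcal B'}$ have $x^\gamma\le p_4p_5\ll x/z^3\le x^{1/2}$. Proposition 5 applies to them after separating the condition $p_4-p_3>0$ as in §2.

A piece of $\phi^{*j}$ has $j$ smooth variables, at scales $X^{\nu_i}$. It also has $j$ variables weighted by $\mu_z$, whose scales $B_i$ have product $X^\zeta$. Pad with zeros so that $\nu_1\ge\dots\ge\nu_4\ge0$, and write $\nu_I=\sum_{i\in I}\nu_i$.

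*Step 3: some interval $[\nu_I,\nu_I+\zeta]$ meets $[\gamma,1-\gamma]$.* If $\nu_I\ge\gamma$, Proposition 5 applies directly. Otherwise choose $i$ with
$$N':=X^{\nu_I}B_1\cdots B_{i-1}<X^\gamma\le N'B_i,$$
and put $T=X^\gamma/(2N')$. If $T\le1$, Proposition 5 again applies directly.

If $T>1$, the squarefree variable $b\ge B_i/2\ge T$ factors uniquely as $b'b''$ with
$$b'/P^+(b')<T\le b',\qquad P^+(b')<P^-(b'').$$
Here $P^+$ and $P^-$ denote the largest and smallest prime factors, with $P^-(1)=\lceil z\rceil$. Split $b'$ and $b''$ dyadically. Separate the last inequality as in §2, and separate the smooth weight on $b'b''$ by Mellin inversion. Since $x^\gamma\ll N'b'\ll x^\gamma z=x^{1-\gamma}$, Proposition 5 applies.

*Step 4: the remaining pieces.* Now every $I$ is either *small*, meaning $\nu_I+\zeta<\gamma$, or *large*, meaning $\nu_I>1-\gamma$. A set is small exactly when its complement is large.

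- If $\{1\}$ is large, there is a smooth variable of length $\gg x^{7/12}$. Poisson summation in that variable gives (1), since $\theta<0.53$.
- If $\{2,3\}$ is large, so are $\{1,2\}$ and $\{1,3\}$. Then $1-\nu_1-\nu_2-\nu_3<(3\gamma-1)/2$, and Proposition 6 gives (1).
- Otherwise $\{1\}$ and $\{2,3\}$ are small and $\{1,4\}$ is large. Then $\nu_4<\gamma/2$, so $\frac38<1-\frac{3\gamma}2<\nu_1<\gamma$, and (I) gives (1).

In each case $\mathcal D$ of the piece is negligible by (12). ∎

**Proof of Theorem 2.** Take $\gamma=\frac25$. Then $\mathcal B\cap[x,2x]$ is empty, so $\rho$ is the indicator of the primes in $[x,2x]$. Condition (2) holds for every $\theta\in(\frac12,0.526)$. ∎

**Proof of Theorem 1.** Take $\gamma=\frac{105}{254}$. Both upper bounds for $\theta$ in (2) become $\theta<\frac{537}{1016}$. So $\rho$ has exponent $\frac{537}{1016}$ to smooth moduli. Also $\rho\le1_{\mathbb P}$, and $\rho$ is supported on integers with no prime factor below $z$.

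By the prime number theorem, $\sum\rho(n)=(1-c+o(1))x/\log x$, where
$$c=24\int_{\mathcal P}\frac{dt_1\cdots dt_4}{t_1\cdots t_5},\qquad\mathcal P=\Big\{t_1\le\dots\le t_5,\ \ \sum t_i=1,\ \ t_4+t_5\le\gamma\Big\}.$$

Put $h=\gamma-\frac25=\frac{17}{1270}$ and $y_i=t_{i+1}-t_i$. This change of variables has Jacobian 5, and it maps $\mathcal P$ onto the simplex
$$y_i\ge0,\qquad2y_1+4y_2+6y_3+3y_4\le5h.$$
On this simplex $t_1\ge1-2\gamma$ holds automatically, and $24\operatorname{vol}(\mathcal P)=\frac{125}{144}h^4$.

The integrand is convex, so its maximum is attained at a vertex. The largest vertex value is $(\frac15-2h)^{-1}(\frac15+\frac h2)^{-4}<3200$. Therefore
$$c\le3200\cdot\tfrac{125}{144}\Big(\tfrac{17}{1270}\Big)^4<9\cdot10^{-5}.$$
Finally,
$$\frac2{\frac{537}{1016}\,(1-9\cdot10^{-5})}=3.78432\ldots<3.7844,$$
and (II) completes the proof. ∎

## References

- [A] GPT-6 Astra, prompted by R. Sharifi, *A fixed-profile proof for prime gaps of at most 182*, manuscript, September 2026.
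- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BI] R. C. Baker, A. J. Irving, *Bounded intervals containing many primes*, Math. Z. 286 (2017). Numbering as in arXiv:1505.01815.
- [D] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
- [GPY] D. A. Goldston, J. Pintz, C. Y. Yıldırım, *Positive proportion of small gaps between consecutive primes*, arXiv:1103.3986.
- [GY] D. A. Goldston, C. Y. Yıldırım, *Small gaps between primes I*, arXiv preprint, 2005.
- [K1] N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Princeton, 1988.
- [K2] N. M. Katz, *Exponential Sums and Differential Equations*, Princeton, 1990.
- [La] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).
- [Le] P. Lewulis, *Clusters of primes revisited*, arXiv:2610.41113.
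- [M1] J. Maynard, *Small gaps between primes*, Ann. of Math. 181 (2015).
- [M2] J. Maynard, *Dense clusters of primes in subsets*, Compos. Math. 152 (2016).
- [P1] D. H. J. Polymath, *New equidistribution estimates of Zhang type*, Algebra Number Theory 8 (2014).
- [P2] D. H. J. Polymath, *Variants of the Selberg sieve, and bounded intervals containing many primes*, Res. Math. Sci. 1 (2014).
- [S1] J. Stadlmann, *On primes in arithmetic progressions and bounded gaps between many primes*, arXiv:2309.00425.
- [S2] J. Stadlmann, *Bounded gaps between primes*, arXiv:2608.31126.
- [SFFK] W. Sawin, A. Forey, J. Fresán, E. Kowalski, *Quantitative sheaf theory*, J. Amer. Math. Soc. 36 (2023).
- [Sh] P. Shiu, *A Brun–Titchmarsh theorem for multiplicative functions*, J. Reine Angew. Math. 313 (1980).
- [Z] Y. Zhang, *Bounded gaps between primes*, Ann. of Math. 179 (2014).
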